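\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage[letterpaper, left=3cm, right=3cm, height=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{warning}[thm]{Warning}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\fu}{\mathbb{F}_1}
\newcommand{\ra}{\rightarrow}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Hilbert's Nullstellensatz under $\Spec\zz$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
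In the geometry of To\"en and Vaqui\'e, base change from $\fu$ to $\zz$ passes through schemes over $\nn$, whose affine pieces are commutative semirings. We prove a Nullstellensatz for all such semirings, with no finiteness or cancellation hypothesis. An ideal is proper if and only if it has a zero on the subsemiring generated by the summands of $1$, with values in a field, in the Boolean semifield, or in one further semiring with three elements. We deduce a description of all the points of the base change to $\nn$ of any scheme over $\fu$, and a classification without repetitions for tori of any dimension. We also obtain a decidable criterion for a power of a polynomial to be a non-negative combination of given polynomials, and we show that a finite free morphism over $\nn$ need not be open.
\end{abstract}

\maketitle

\section*{Introduction}

To\"en and Vaqui\'e \cite{toenvaquie} placed two geometries below the classical one: that of monoids, over the ``field with one element'' $\fu$, and that of semirings, over $\nn$. The spaces that underlie the first are well understood, since Vezzani \cite{vezzani} proved that its schemes are the monoid schemes of Deitmar \cite{deitmar}. The second is much richer, because it contains all classical schemes and it also records positivity. Its foundations are developed in \cite{borger}, \cite{borgerjun} and \cite{lorscheid}. The two questions with which one would start, namely what the points are and which families of open sets cover, are more delicate there. A prime ideal of a semiring need not be the kernel of any map, so that there are no residue fields to work with. The primes of the Boolean affine line alone are the subject of a series of works, from Alarc\'on and Anderson \cite{alarconanderson} to the classification of Mincheva and Sakran \cite{minchevasakran} (see also \cite{bishop}).

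This paper answers both questions. The main result is a Nullstellensatz for arbitrary commutative semirings (Theorem \ref{thm:nss}). It says that residue fields can be replaced by three kinds of objects: fields, the Boolean semifield $\bb$, and the semiring that counts ``zero, one, many''. The price is that they receive a map only from a subsemiring, which we call the core. We then apply it to the base change of an arbitrary $\fu$-scheme. We find that every point is given by a submonoid of a local monoid, together with a point of one of the three kinds on that submonoid (Theorem \ref{thm:points}). Since every semiring is a quotient of a monoid algebra, every point of every affine scheme over $\nn$ arises in this way. For polynomials, the Nullstellensatz becomes a finite list of classical conditions, indexed by the faces of a Newton polytope (Theorem \ref{thm:newton}). For tori, we decide exactly when two descriptions give the same point (Theorems \ref{thm:boole} and \ref{thm:torus}). Finally, we show that the openness of flat morphisms of finite presentation fails over $\nn$, already for a free morphism of degree two (Proposition \ref{prop:notopen}). The proofs are elementary and self-contained. We discuss the closest earlier results, which come from real algebra, next to the statements they concern.

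\section*{Notation}

Monoids and semirings are commutative. A semiring has a unity $1$ and an absorbing zero $0$, and maps preserve both. We write $A^\times$ for the group of invertible elements of a monoid or semiring $A$, and $A_\zz$ for the ring of formal differences of a semiring $A$.

In a semiring, $a\leq b$ means that $a+c=b$ for some $c$. This is a preorder compatible with sums and products. In a ring it holds for all $a$ and $b$.

The semirings of non-negative rational and real numbers are $\qq_+$ and $\rr_+$. The Boolean semifield is $\bb=\{0,1\}$ with $1+1=1$. We denote by $\nn_2=\{0,1,2\}$ the quotient of $\nn$ in which all integers $n\geq2$ are identified.

Monoids are written multiplicatively. Their prime ideals, which may be empty, and their localizations $M_\mfp$ are as in \cite{vezzani}.

\section{Schemes over $\nn$}

\begin{df}
An \emph{ideal} of a semiring $A$ is a subset that contains $0$ and is stable under sums and under multiplication by $A$. It is \emph{prime} if its complement is a multiplicative submonoid. The space $\Spec A$ is the set of prime ideals, with the basis of open sets $D(f)=\{P\colon f\notin P\}$. The \emph{radical} $\sqrt I$ of an ideal $I$ is the set of elements with a power in $I$.
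\end{df}

As for rings, an ideal which is maximal among those that miss a given multiplicative submonoid is prime. Hence $\sqrt I$ is the intersection of the primes that contain $I$, and
\[
D(f)\subset D(g_1)\cup\dots\cup D(g_m)\quad\Longleftrightarrow\quad f\in\sqrt{(g_1,\dots,g_m)}.
\]
Localizations $A_f$ and $A_P$ are defined by fractions. The non-invertible elements of $A_P$ form an ideal, whose inverse image in $A$ is $P$. A family of localizations $A\ra A_{g_i}$ is a covering in the sense of To\"en and Vaqui\'e exactly when the $g_i$ generate the unit ideal (\cite{borgerjun}, Section 5). Throughout the paper, the points of an affine scheme over $\nn$ are the prime ideals just defined.

\begin{warning}
We do not require ideals to be subtractive: $a$ and $a+b$ may lie in an ideal which does not contain $b$. These are the ideals that govern coverings. Prime \emph{congruences} form a different space, to which the tropical Nullstellensatz of \cite{joomincheva} refers.
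\end{warning}

\begin{df}
A \emph{test semiring} is a field, or $\bb$, or $\nn_2$.
\end{df}

We will use two evident properties of a test semiring. Its non-invertible elements form an ideal, and each of its elements $e\leq1$ is either zero or invertible.

\begin{df}
The \emph{core} $A^\circ$ of a semiring $A$ is the set of finite sums of elements $a\leq1$. A \emph{zero} of an ideal $I$ of $A$ is a map $\varphi\colon A^\circ\ra E$ to a test semiring such that $\varphi(I\cap A^\circ)$ contains no invertible element.
\end{df}

The core is a subsemiring. If $a+c=1$, then both $a$ and $c$ belong to it, so that $(A^\circ)^\circ=A^\circ$. If $A=A^\circ$, then every $a\in A$ satisfies $a\leq n$ for some integer $n\geq1$. A ring is its own core and has no map to $\bb$ or $\nn_2$, so for rings we recover the usual notion of a zero.

\begin{exam}
The zero ideal of $\bb$ has zeros only in $\bb$. The proper ideal $(2,3)=\nn\setminus\{1\}$ of $\nn$ has zeros only in $\nn_2$. Thus all three kinds of test semirings are needed. So is the core: the ideal $(1+x,2+x)$ of $\rr_+[x]$ is proper, but any map from $\rr_+[x]$ to a test semiring sends one of its two generators to an invertible element.
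\end{exam}

\section{The Nullstellensatz}

The first step is to pass from a relation $1=\sum r_ig_i$ with signs to one without. There is a precedent in real algebra. By the basic lemma of Kuhlmann, Marshall and Schwartz \cite{kms}, if non-negative functions generate the unit ideal of a dense algebra of real functions on a compact space, then the coefficients $r_i$ can be chosen strictly positive. A general semiring has no real points to approximate on, and its addition need not be cancellative. We use a direct computation instead.

\begin{lem}\label{lem:absorb}
Suppose that $A=A^\circ$. Let $I$ be an ideal of $A$ that generates the unit ideal of $A_\zz$ and contains an element $h$ with $h\leq1\leq nh$ for some $n\in\nn$. Then $I=A$.
\end{lem}

\begin{proof}
Write $h+z=1$ and $nh=1+c$. By hypothesis, there are $p,q\in I$ and $e\in A$ with $1+p+e=q+e$. Add $ce$ to both sides. Since $e+ce=nhe$ lies in $I$, it can be included in $p$ and in $q$. We may then assume that $1+p=q$.

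Choose an integer $N\geq1$ and $d\in A$ with $np+d=N$. Then
\[
1+Nh=1+(1+c)p+hd=q+cp+hd\in I.
\]
Because $z\leq1$, we have $z^N\leq z^j$ for $j\leq N$. Hence $1+z+\dots+z^{N-1}=Nz^N+w$ for some $w\in A$. Using $z^j=hz^j+z^{j+1}$ repeatedly, we obtain
\[
1=z^N+h(1+z+\dots+z^{N-1})=z^N(1+Nh)+hw\in I.\qedhere
\]
\end{proof}

The next lemma accounts for the semiring $\nn_2$. We call an ideal $P$ \emph{hereditary} if $a\leq b$ and $b\in P$ imply $a\in P$.

\begin{lem}\label{lem:three}
Suppose that $A=A^\circ$. Let $P$ be a hereditary prime ideal with complement $U$, and assume that there are no $y,y'\in U$ with $y+y'\leq1$. Put
\[
V=\{a\in U\colon ya\leq1\text{ for some }y\in U\}.
\]
Then the function $\varphi\colon A\ra\nn_2$ equal to $0$ on $P$, to $1$ on $V$ and to $2$ on $U\setminus V$ is a map of semirings.
\end{lem}

\begin{proof}
We have $0\in P$ and $1\in V$. A product of two elements of $U$ lies in $V$ if and only if both factors do. Hence $\varphi$ is multiplicative.

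We now compare $\varphi(a+b)$ with $\varphi(a)+\varphi(b)$. If $a,b\in P$, both are $0$. If $a,b\in U$, then $a+b\in U$ by heredity, and the hypothesis forbids $ya+yb\leq1$ with $y\in U$. So both are $2$.

Finally, let $a\in P$ and $b\in U$, so that $a+b\in U$. If $a+b\in V$, then clearly $b\in V$. It remains to prove the converse. The element $a$ is a sum of elements $\leq1$, which lie in $P$ by heredity. By adding them one at a time, we may assume that $a+a'=1$ for some $a'$, which then lies in $U$. Let $y\in U$ satisfy $yb\leq1$. It is a sum of elements $\leq1$, at least one of which is in $U$. After replacing $y$ by that element, we have $y\leq1$ as well. Then $a'y\in U$ and
\[
a'y(a+b)=(a'y)a+a'(yb)\leq a+a'=1,
\]
so that $a+b\in V$.
\end{proof}

\begin{thm}\label{thm:nss}
An ideal $I$ of a semiring $A$ is proper if and only if it has a zero.
\end{thm}

\begin{proof}
The unit ideal has no zero, since $1\in A^\circ$. Let now $I$ be proper. By passing to $A^\circ$ and $I\cap A^\circ$, we may assume that $A=A^\circ$. If $I$ generates a proper ideal of $A_\zz$, it has a zero in a field. Suppose that this is not the case, and put
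\[
H=\{h\in I\colon h\leq1\},\qquad J=\{a\in A\colon a\leq nh\text{ for some }h\in H,\ n\in\nn\}.
\]
By Lemma \ref{lem:absorb}, $1\notin J$.

We claim that $J$ is a hereditary ideal. It is clearly hereditary, and it is stable under multiplication by $A$ because every element of $A$ is bounded by an integer. For sums, take $h,h'\in H$ and write $h+z=1$. The element $h''=h+zh'$ of $I$ satisfies $h''\leq h+z=1$, so that $h''\in H$. Moreover $h\leq h''$ and $h'=hh'+zh'\leq h''$. This proves the claim.

By Zorn's lemma, $J$ is contained in a maximal proper hereditary ideal $P$. If $a,b\notin P$, maximality gives $1\leq p+ra$ and $1\leq p'+r'b$ with $p,p'\in P$ and $r,r'\in A$. Multiplying these, we see that $ab\notin P$. Thus $P$ is prime. Let $U$ be its complement. The characteristic function of $U$ is a map $A\ra\bb$, and it is a zero of $I$ if $I\subset P$.

We are left with the case in which there is an element $g\in I\cap U$. Because $H\subset P$, we know that
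\begin{equation}\label{eq:notsmall}
ya\not\leq1\qquad\text{for all }a\in I\cap U\text{ and }y\in U.
\end{equation}
Choose $n\geq1$ with $g\leq n$. If $y,y'\in U$ satisfied $y+y'\leq1$, the binomial formula would give
\[
y^{n-1}y'g\leq ny^{n-1}y'\leq(y+y')^n\leq1,
\]
which contradicts \eqref{eq:notsmall}. So Lemma \ref{lem:three} provides a map $\varphi\colon A\ra\nn_2$. By \eqref{eq:notsmall} again, $I$ does not meet $V=\varphi^{-1}(1)$. Hence $\varphi$ is a zero of $I$.
\end{proof}

\begin{cor}
Let $I$ be an ideal of $A$ and let $f\in A$. Then $f\in\sqrt I$ if and only if, for every map $\varphi$ from $(A_f)^\circ$ to a test semiring, there are $k\in\nn$ and $g\in I$ such that $g\leq f^k$ and $\varphi(g/f^k)$ is invertible.
\end{cor}

\begin{proof}
If $f^k\in I$, take $g=f^k$. Conversely, the condition implies that $IA_f$ has no zero. Then $IA_f=A_f$, which means that $f\in\sqrt I$.
\end{proof}

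\section{Base change from $\fu$ to $\nn$}

From now on, $K$ is one of the semirings $\nn$, $\qq_+$, $\rr_+$, $\bb$. The base change to $K$ of an $\fu$-scheme is glued from the spectra of monoid algebras $K[M]$, so it suffices to describe these. No hypothesis is made on $M$.

The \emph{support} of $f\in K[M]$ is the set of elements of $M$ with a non-zero coefficient. Since the non-zero elements of $K$ are stable under sums and products, we have
\[
\supp(f+g)=\supp f\cup\supp g,\qquad\supp(fg)=\supp f\cdot\supp g.
\]
Note also that $K=K^\circ$, so that $K$ maps into the core of any $K$-algebra.

\begin{df}
A \emph{place} of $K[M]$ is a triple $\xi=(\mfp,S,\chi)$, where $\mfp$ is a prime ideal of $M$, $S$ is a submonoid of $M_\mfp$, and $\chi\colon K[S]\ra E$ is a map to a test semiring which is zero on $S\setminus S^\times$.

A \emph{pivot} of $f\in K[M_\mfp]$ for $S$ is an element $u\in M_\mfp^\times$ such that $u\in\supp f\subset uS$. We say that $f$ is \emph{invertible at $\xi$} if it has a pivot $u$ and $\chi(f/u)\in E^\times$. We apply these terms to elements of $K[M]$ through their images in $K[M_\mfp]$. We denote by $P_\xi$ the set of elements of $K[M]$ that are not invertible at $\xi$.
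\end{df}

Two pivots of $f$ differ by an element of $S^\times$, so the choice of $u$ does not matter.

\begin{prop}\label{prop:place}
The set $P_\xi$ is a prime ideal of $K[M]$.
\end{prop}

\begin{proof}
We may assume that $M=M_\mfp$. Clearly $0\in P_\xi$, and the complement of $P_\xi$ is a multiplicative submonoid.

Suppose that $fg\notin P_\xi$. A pivot of $fg$ has the form $uv$ with $u\in\supp f$ and $v\in\supp g$, both invertible. From $v\cdot\supp f\subset uvS$ we see that $u$ is a pivot of $f$, and likewise $v$ is a pivot of $g$. As $\chi(f/u)\chi(g/v)$ is invertible, $f\notin P_\xi$.

Suppose that $f+g\notin P_\xi$, and let $u$ be a pivot of $f+g$. Both $f/u$ and $g/u$ lie in $K[S]$, and $\chi$ sends one of them, say $f/u$, to an invertible element. Some $s\in\supp(f/u)$ then has $\chi(s)\neq0$, hence $s\in S^\times$. So $us$ is a pivot of $f$, and $f\notin P_\xi$.
\end{proof}

\begin{thm}\label{thm:points}
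For every monoid $M$, the prime ideals of $K[M]$ are exactly the ideals $P_\xi$ attached to places.
\end{thm}

\begin{proof}
Let $P$ be a prime ideal, and put $A=K[M]_P$ and $\mfp=P\cap M$. There is a natural map $K[M_\mfp]\ra A$. By Theorem \ref{thm:nss}, the ideal of non-invertible elements of $A$ has a zero $\varphi\colon A^\circ\ra E$. In other words,
\begin{equation}\label{eq:local}
\varphi^{-1}(E^\times)\subset A^\times.
\end{equation}

Let $g=\sum c_aa$ be an element outside $P$, and let $a\in\supp g$. If $K$ is $\nn$ or $\bb$, then $a/g\leq1$. Otherwise $c_aa/g\leq1$ and $c_a\in K^\times$. In both cases $a/g\in A^\circ$, and $\varphi(a/g)$ is zero or invertible. Call the pair $(g,a)$ \emph{marked} if $\varphi(a/g)$ is invertible. In that case $a\notin\mfp$, by \eqref{eq:local}. Since $\sum\varphi(c_a)\varphi(a/g)=1$, every $g\notin P$ belongs to a marked pair. If $(g,a)$ and $(g',a')$ are marked, so is $(gg',aa')$. Therefore
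\[
S=\{b/a\colon(g,a)\text{ is marked and }b\in\supp g\}
\]
is a submonoid of $M_\mfp$, and any finite number of its elements can be written by means of a single marked pair.

It follows that for each $h\in K[S]$ there is $t\in\varphi^{-1}(E^\times)$ with $ht\in A^\circ$, namely $t=a/g$ for a suitable marked pair. Define $\chi(h)=\varphi(ht)/\varphi(t)$. If $t'$ is another such element, then
\[
\varphi(ht)\varphi(t')=\varphi(htt')=\varphi(ht')\varphi(t).
\]
So $\chi\colon K[S]\ra E$ is well defined, and it preserves sums and products. If $s=b/a\in S$ is written as above and $\chi(s)\neq0$, then $\varphi(b/g)\neq0$. Hence $(g,b)$ is marked and $s^{-1}=a/b\in S$. This shows that $\xi=(\mfp,S,\chi)$ is a place.

If $g\notin P$ and $(g,a)$ is marked, then $a$ is a pivot of $g$ and $\chi(g/a)=\varphi(a/g)^{-1}$. So $g\notin P_\xi$. Conversely, if $f\notin P_\xi$ has pivot $u$, then $\varphi(tf/u)$ is invertible for a suitable $t$. By \eqref{eq:local}, $f$ is invertible in $A$, that is, $f\notin P$. Hence $P=P_\xi$. Together with Proposition \ref{prop:place}, this proves the theorem.
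\end{proof}

We now turn to polynomials. Rings generated by the fractions $a/f$, with $a\in\supp f$, were used by Handelman \cite{handelman} to study when $f^kg$ has non-negative coefficients for large $k$. Einsiedler and Tuncel \cite{einsiedlertuncel} gave a criterion, in terms of initial ideals, for an ideal of a real Laurent polynomial ring to contain a non-zero element with non-negative coefficients. We borrow from these works the idea of testing along faces. Our question is a different one: we ask for an exact identity $f^k=\sum a_ig_i$ in which the multipliers $a_i$ have coefficients in $K$.

\begin{df}
Let $M$ be a submonoid of the group of Laurent monomials in $n$ variables, and fix a non-zero $f\in K[M]$. Let $\Gamma$ be a non-empty face of the Newton polytope of $f$, possibly the whole polytope. We denote by $M_\Gamma$ the localization of $M$ at $\Gamma\cap\supp f$, and by $S_\Gamma$ its submonoid generated by the quotients $b/a$ with $a\in\Gamma\cap\supp f$ and $b\in\supp f$. We put $L_\Gamma=S_\Gamma^\times$.

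An element $g\in K[M]$ is \emph{principal along $\Gamma$} if there is $u\in M_\Gamma^\times$ with $u\in\supp g\subset uS_\Gamma$. In this case $g_\Gamma\in K[L_\Gamma]$ is the sum of the terms of $g/u$ supported in $L_\Gamma$. It is well defined up to a factor in $L_\Gamma$.
\end{df}

By evaluating a linear form that cuts out $\Gamma$, one sees that $L_\Gamma$ is generated by the quotients of elements of $\Gamma\cap\supp f$. The polynomial $f$ is principal along every face. If $v$ is a vertex, then $L_v$ is trivial and $f_v$ is the coefficient of $v$ in $f$.

\begin{thm}\label{thm:newton}
Let $M$ and $f$ be as above, and let $g_1,\dots,g_m\in K[M]$. Consider the following conditions.
\begin{enumerate}
\item\label{c1} Along every vertex, some $g_i$ is principal.
\item\label{c2} For every face $\Gamma$, a power of $f_\Gamma$ lies in the ideal of the ring $K_\zz[L_\Gamma]$ generated by the $(g_i)_\Gamma$, where $g_i$ ranges over those that are principal along $\Gamma$.
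\item\label{c3} Along every vertex $v$ with $f_v=1$, some $g_i$ is principal with $(g_i)_v=1$.
\end{enumerate}
An identity $f^k=\sum a_ig_i$ with $k\in\nn$ and $a_i\in K[M]$ exists if and only if \eqref{c1} holds, when $K=\bb$; if and only if \eqref{c2} holds, when $K$ is $\qq_+$ or $\rr_+$; and if and only if \eqref{c2} and \eqref{c3} hold, when $K=\nn$.
\end{thm}

\begin{proof}
Suppose that a required condition fails at a face $\Gamma$. Then there is a map $\psi\colon K[L_\Gamma]\ra E$ that sends $f_\Gamma$, but none of the $(g_i)_\Gamma$, to an invertible element. Here $E$ is $\bb$ for \eqref{c1}, a field for \eqref{c2}, and $\nn_2$ for \eqref{c3}. Compose $\psi$ with the map $K[S_\Gamma]\ra K[L_\Gamma]$ that sends $S_\Gamma\setminus L_\Gamma$ to zero. Since $M_\Gamma$ is the localization of $M$ at a prime ideal, we obtain a place $\xi$. The prime $P_\xi$ contains every $g_i$ but not $f$, so there is no identity.

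Suppose now that the conditions hold. By Theorem \ref{thm:points}, it is enough to show that if $f$ is invertible at a place $\xi=(\mfp,S,\chi)$, then so is some $g_i$. Let $a$ be a pivot of $f$, put $W=\{b\in\supp f\colon b/a\in S^\times\}$, and let $\Gamma$ be the smallest face containing $W$. The barycenter of $W$ lies in the relative interior of $\Gamma$. It is therefore a convex combination of all the points of $\Gamma\cap\supp f$, with positive rational weights. Clearing denominators, we see that for each such point $b$ the element $b/a$ divides in $S$ an element of $S^\times$. Hence $W=\Gamma\cap\supp f$.

It follows that $M_\Gamma\subset M_\mfp$, that $S_\Gamma\subset S$, and that $\chi$ is zero on $S_\Gamma\setminus L_\Gamma$. So $\chi(f_\Gamma)$ is invertible, and we only have to find some $g_i$ which is principal along $\Gamma$ with $\chi((g_i)_\Gamma)$ invertible. We distinguish three cases according to the target $E$ of $\chi$.

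If $E$ is a field, then $K\neq\bb$, the map $\chi$ extends to $K_\zz[L_\Gamma]$, and we conclude by \eqref{c2}.

If $E=\bb$, then $\chi$ sends every non-zero element of $K[L_\Gamma]$ to $1$. Let $v$ be a vertex of $\Gamma$. Some $g_i$ is principal along $v$, either by \eqref{c1}, or by \eqref{c2} because $f_v$ is a non-zero constant. As $M_v\subset M_\Gamma$ and $S_v\subset S_\Gamma$, it is principal along $\Gamma$ too.

If $E=\nn_2$, then $K=\nn$, since $1+1$ is invertible in the other three semirings. The equality $\chi(f_\Gamma)=1$ says that $f_\Gamma$ has a single term, with coefficient $1$. So $\Gamma$ is a vertex, and we conclude by \eqref{c3}.
\end{proof}

\begin{cor}
Membership in the radical of a finitely generated ideal is decidable in polynomial and Laurent polynomial semirings over $\nn$, $\qq_+$ and $\bb$.
\end{cor}

\begin{proof}
Being principal along a face is a question of membership in finitely generated submonoids of $\zz^n$, which is decided by integer programming. Condition \eqref{c2} is radical membership in a Laurent polynomial ring over $\zz$ or $\qq$, which is decided by Gr\"obner bases.
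\end{proof}

\begin{exam}
In $\nn[x]$, take $g_1=1+x$ and $g_2=2+x$, which generate the unit ideal of $\zz[x]$. The polynomial $1+x+x^2$ satisfies the conditions, and indeed
\[
(1+x+x^2)^2=(1+x+x^3)\,g_1+x^2g_2.
\]
For $f=1+x^2+x^3$, the monoid at the vertex $1$ is generated by $x^2$ and $x^3$. Neither $g_i$ is principal along that vertex, so no power of $f$ lies in $(g_1,g_2)$.
\end{exam}

The monoids $S_v$ are the affine charts of a geometrical $\fu$-scheme $X_f$, the projective toric variety of the finite set $\supp f$, which need not be normal. For Laurent polynomials over $\bb$, the theorem says that $D(f)\subset D(g)$ if and only if each chart monoid of $X_f$ contains one of $X_g$. In this sense, shrinking a Zariski open subset of the Boolean torus amounts to passing to a higher projective model over $\fu$.

\section{Tori and flat morphisms}

Different places may define the same point. We now remove this ambiguity when $M=G$ is an abelian group, so that $\mfp$ is empty. A submonoid $S$ of $G$ defines a preorder on $G$, in which $a$ precedes $b$ if $b/a\in S$. A pivot of $f$ is just a least element of $\supp f$. We denote by $P_S$ the set of elements of $K[G]$ with no pivot for $S$. It is the prime ideal of the unique $\bb$-valued place with monoid $S$.

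\begin{df}
Let $T$ be the set of elements of $S$ that are incomparable with some element of $S$, and put $V=\{c\in S\colon T\subset cS\}$. We say that $S$ is \emph{reduced} if $V=S^\times$.
\end{df}

The following statement is new in rank at least two. For one variable we refer to \cite{minchevasakran}.

\begin{thm}\label{thm:boole}
The map $S\mapsto P_S$ is a bijection from the reduced submonoids of $G$ to $\Spec\bb[G]$.
\end{thm}

\begin{proof}
Every place of $\bb[G]$ takes values in $\bb$, so every prime has the form $P_S$ for some submonoid $S$. Translations preserve incomparability, hence $ST\subset T$ and $c^{-1}T\subset T$ for $c\in V$. In particular $V$ is a submonoid. Put $S^\sharp=V^{-1}S$, so that $S$ is reduced if and only if $S=S^\sharp$.

We claim that $P_S=P_{S^\sharp}$. A least element for $S$ is also least for $S^\sharp$. Conversely, let $F$ be a finite set with a least element for $S^\sharp$. After a translation, $F$ is contained in $S$ and contains some $c\in V$. If $F$ had no least element for $S$, it would have two incomparable minimal elements. They would lie in $T$, so $c$ would precede both. By minimality both would be equivalent to $c$, which is absurd.

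Next, $P_S$ determines the sets
\[
S\cup S^{-1}=\{c\colon1+c\notin P_S\},\qquad T=\{a\colon a+b\in P_S\text{ and }1+a+b\notin P_S\text{ for some }b\in G\}.
\]
It therefore determines $S^\sharp$, because
\[
S^\sharp=\{c\in S\cup S^{-1}\colon cT\subset T\}.
\]
Indeed, an element $c\in S^\sharp$ satisfies $cT\subset T$, and it lies in $S\cup S^{-1}$ because $1+c\notin P_{S^\sharp}=P_S$. Conversely, if $c\in S^{-1}$ and $cT\subset T$, then $c^{-1}\in V$.

Thus $P_S=P_{S'}$ if and only if $S^\sharp=(S')^\sharp$. Taking $S'=S^\sharp$ shows that $S^\sharp$ is reduced, and the theorem follows.
\end{proof}

\begin{thm}\label{thm:torus}
Each prime ideal of $\nn[G]$ occurs exactly once in the following list.
\begin{enumerate}
\item\label{t1} The ideal $P_S$, for a reduced submonoid $S$.
\item\label{t2} The ideal of elements that have no pivot with coefficient $1$, for a submonoid $S$ with $S^\times=\{1\}$.
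\item\label{t3} The ideal $P_{S,\mfq}$, for a submonoid $S$ and a prime ideal $\mfq$ of the ring $\zz[S^\times]$ such that $\mfq\cap\nn[S^\times]\neq0$. It consists of $P_S$ and of those $f$ with a pivot $u$ for which the part of $f/u$ supported in $S^\times$ lies in $\mfq$.
\end{enumerate}
\end{thm}

\begin{proof}
Each ideal in the list comes from a place. Conversely, $\bb$-valued places give \eqref{t1} by Theorem \ref{thm:boole}. An $\nn_2$-valued place with monoid $S$ gives \eqref{t2} for the monoid $(S\setminus S^\times)\cup\{1\}$. A place with values in a field has a kernel $\mfq$ in $\zz[S^\times]$. It gives $P_S$ if $\mfq\cap\nn[S^\times]=0$, and \eqref{t3} otherwise. By Theorem \ref{thm:points}, the list is complete.

The ideals in \eqref{t2} are the only ones that contain both $2$ and $3$. Membership in an ideal of type \eqref{t1} depends only on the support. This fails for type \eqref{t3}: if $0\neq w\in\mfq\cap\nn[S^\times]$ and $u\in\supp w$, then $w\in P_{S,\mfq}$ and $w+u\notin P_{S,\mfq}$. So the three families are disjoint. There are no repetitions in \eqref{t1}, by Theorem \ref{thm:boole}. There are none in \eqref{t2}, since an element $s\neq1$ lies in $S$ if and only if $1+2s$ is outside the ideal.

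Suppose now that $P=P_{S,\mfq}=P_{S',\mfq'}$, and keep $w$ and $u$ as above. Since $w+u\notin P$, the element $w$ has a pivot $u'$ for $S'$. Let $\chi'$ be the map of the place defined by $(S',\mfq')$. As $w\in P$, we have $\chi'(w/u')=0$. We claim that, for $s\in G$,
\[
1+sw\notin P\quad\Longleftrightarrow\quad su'\in S'.
\]
If $su'\in S'$, then $1$ is a pivot of $1+sw$ and $\chi'(1+sw)=1$. If $su'\notin S'$, then either $1+sw$ has no pivot, or $su'$ is a pivot and $(su')^{-1}$ is a non-invertible element of $S'$. In the latter case $\chi'((1+sw)/su')=0$. This proves the claim.

The same claim for $(S,\mfq)$ gives $S=(u')^{-1}S'$. From $1\in S$ and $(u')^{-2}\in S$ we deduce that $u'$ is invertible in $S'$, so $S=S'$. Finally, for any $r\in\mfq$ there is $h\in\nn[S^\times]$ with $r+hw\in\nn[S^\times]$. Hence $\mfq$ is generated by $P\cap\nn[S^\times]$, and so is $\mfq'$.
\end{proof}

Over $\fu$, a flat epimorphism of finite presentation defines an open immersion \cite{vezzani}. Over $\zz$, every flat morphism of finite presentation is open (\cite{EGAIV2}, 2.4.6). The points found above show that the latter theorem has no analogue over $\nn$.

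\begin{prop}\label{prop:notopen}
Let $A=K[s^{\pm1},t^{\pm1}]$ and $B=A[y]/(y^2=ty+1)$. Then $B$ is a free $A$-module of rank two, and the image of $D(s+y)$ under $\Spec B\ra\Spec A$ is not open.
\end{prop}

\begin{proof}
The elements $1$ and $y$ generate $B$ as a module. They form a basis, as one sees by sending $y$ to the matrix $\left(\begin{smallmatrix}0&1\\1&t\end{smallmatrix}\right)$. Write $(s+y)^n=\alpha_n+\beta_ny$. A prime $P$ of $A$ lies in the image of $D(s+y)$ if and only if there is no $n$ with $\alpha_n,\beta_n\in P$. This is clearly necessary. It is sufficient because the ideal $P+Py$ then misses the multiplicative set $\{a(s+y)^n\colon a\in A\setminus P,\ n\in\nn\}$, and so it lies in a prime that also misses this set.

Define $F_0=0$, $F_1=1$ and $F_{k+1}=tF_k+F_{k-1}$. For $k\geq1$, the polynomial $F_k$ is monic of degree $k-1$ in $t$, and $y^k=F_{k-1}+F_ky$. Hence
\[
\alpha_n=s^n+\sum_{k=2}^n\binom nks^{n-k}F_{k-1},\qquad\beta_n=\sum_{k=1}^n\binom nks^{n-k}F_k.
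\]
For integers $r\geq1$, consider the monoids
\[
S=\{1\}\cup\{s^{-k}t^j\colon0\leq j\leq k-2\},\qquad S_r=\{s^{-k}t^j\in S\colon rj\leq(r-1)k\}.
\]
The monoid $S$ is the increasing union of the $S_r$. Every $\alpha_n$ has the pivot $s^n$ for $S$, so $P_S$ lies in the image.

A pivot for $S_r$ must be the term of highest degree in $s$. Let $n>2r$. The support of $\alpha_n/s^n$ contains $s^{-n}t^{n-2}$, and that of $\beta_n/s^{n-1}$ contains $s^{-1}t$. Neither monomial lies in $S_r$. Thus $\alpha_n,\beta_n\in P_{S_r}$, and $P_{S_r}$ is not in the image.

On the other hand, an element with a pivot for $S$ has a pivot for $S_r$ when $r$ is large. So every open neighborhood of $P_S$ contains some $P_{S_r}$, and the image is not open.
\end{proof}

\end{document}
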